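\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts,mathtools}
\usepackage[margin=1in, headsep=18pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\sS}{\mathfrak{S}}
\newcommand{\Lam}{\Lambda}
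\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}

\begin{document}

\title[A lowering operator for two-row Garsia--Haiman modules]{A lowering operator and the intersections of\\ two-row Garsia--Haiman modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Khoroshkin and Makedonskyi that the two-row Garsia--Haiman modules of a given size generate a distributive lattice and satisfy the $N!/2$-conjecture. One determinant identity shows that the operator adjoint to the substitution $y\mapsto xy$ maps the module of $(N-j,j)$ into the module of $(N-j+1,j-1)$. Together with a dimension count, this produces a basis compatible with all these modules and determines all their intersections. The proof uses Laplace expansion and textbook properties of Schur polynomials. It needs neither Haiman's $N!$-theorem nor representations of current algebras.
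\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to derive the two main theorems of Khoroshkin and Makedonskyi~\cite{KM2}, distributivity and the $\frac{N!}2$-conjecture for diagrams with two rows, directly from the definition of Garsia--Haiman modules.

Let $\CC[\bx,\by]=\CC[x_1,y_1,\dots,x_N,y_N]$. A Young diagram $\lambda\vdash N$ determines the determinant $\Delta_\lambda=\det(x_t^cy_t^d)$, with rows indexed by $1\le t\le N$ and columns indexed by the cells $(c,d)$ of $\lambda$. Its partial derivatives of all orders span the Garsia--Haiman module $\GH_\lambda$~\cite{GH}, a bigraded representation of $\sS_N$, which has dimension $N!$ by Haiman's theorem~\cite{H}. The $\frac{N!}2$-conjecture~\cite{GH96,BG} says that $\dim(\GH_{\nu_1}\cap\GH_{\nu_2})=N!/2$ whenever the distinct diagrams $\nu_1,\nu_2\vdash N$ lie in a common diagram of size $N+1$.

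For hooks the conjecture was settled in~\cite{BH,Arm}. The proof for two rows in~\cite{KM2} goes through a presentation of modules over a current algebra. It relies on Haiman's theorem, on the fusion product model and the lower bound of~\cite{KM1}, and on Dumanski's theorem about fusion products of Demazure modules. Guo, Kang, Su and Xiong~\cite{GKSX} have since proved the general $\frac{N!}k$-conjecture, using the Procesi bundle, polygraphs and tilting theory. They also obtain distributivity for the diagrams that lie in one diagram of size $N+1$. Such a family contains at most two diagrams with at most two rows, so that result does not cover Theorem~\ref{thm:C} below.

Throughout, $N\ge2$, and for $0\le j\le N/2$ we write
\[
M_j:=\GH_{(N-j,j)}=\bigoplus_{k=0}^jM_j^k,
\]
where $k$ is the degree in $\by$. The rows of a diagram lie along the $x$-axis.

\subsection{The lowering operator}

The elements of $M_j^k$ are sums of terms $y_S\,g(\bx)$, where $y_S=\prod_{t\in S}y_t$ and $|S|=k$. We let the ring $\Lam_k$ of symmetric polynomials in $k$ variables act on such terms by
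\begin{equation}\label{eq:action}
f\cdot(y_S\,g)=y_S\,f(\partial_{x_t}:t\in S)\,g .
\end{equation}
The \emph{lowering operator} $\theta$ acts in $y$-degree $k$ as the elementary symmetric polynomial $e_k$. Put
\[
H_{k,j}:=\Lam_k/(h_m:\ m>j-k)\simeq H^*(\Gr(k,j);\CC),\qquad 0\le k\le j .
\]

\begin{introthm}[Propositions~\ref{prop:module} and~\ref{prop:lower}]\label{thm:A}
The action~\eqref{eq:action} makes $M_j^k$ a module over $H_{k,j}$. Moreover, $\theta M_j\subset M_{j-1}$ for $j\ge1$.
\end{introthm}

\subsection{A simultaneous decomposition}

Theorem~\ref{thm:A} supplies many elements of $M_j$ that come from the modules $M_l$ with $l\ge j$. A dimension count turns this into a description of all the modules at once.

\begin{introthm}[Theorem~\ref{thm:decomp}]\label{thm:B}
Fix $k$. There are graded $\sS_N$-submodules $Y_l\subset M_l^k$, $k\le l\le N/2$, such that the action~\eqref{eq:action} embeds $\bigoplus_lH_{k,l}\otimes Y_l$ in $\CC[\bx,\by]$, and under this embedding
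\[
M_j^k=\bigoplus_{l\ge j}e_k^{\,l-j}H_{k,l}\otimes Y_l\qquad(k\le j\le N/2).
\]
\end{introthm}

\subsection{Distributivity and intersections}

Let $J_\lambda=\{f:\ f(\partial)\Delta_\lambda=0\}$. For a vector space $V$ with $N\le\dim V<\infty$, its Schur--Weyl dual is the $\gl_V[x,y]$-submodule
\[
\cJ_\lambda=V^{\otimes N}\otimes_{\sS_N}J_\lambda\ \subset\ V^{\otimes N}\otimes_{\sS_N}\CC[\bx,\by]=S^N(V[x,y]).
\]
The main results are read off from the decomposition.

\begin{introthm}[\S\ref{ssec:proofs}]\label{thm:C}
The ring $\CC[\bx,\by]$ has a bihomogeneous basis that contains a basis of each $M_j$, $0\le j\le N/2$. Each of the three families $(M_j)$, $(J_{(N-j,j)})$ and $(\cJ_{(N-j,j)})$ generates a distributive lattice.
\end{introthm}

\begin{introthm}[\S\ref{ssec:proofs}]\label{thm:D}
Let $0\le i\le j\le N/2$ and $d=j-i$. Then
\[
M_i\cap M_j=\theta^{d}M_j\simeq\Ind_{(\sS_2)^d}^{\sS_N}\triv,\qquad \dim(M_i\cap M_j)=\frac{N!}{2^d},
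\]
and there is an isomorphism of $\gl_V$-modules
\[
S^N(V[x,y])\big/\big(\cJ_{(N-i,i)}+\cJ_{(N-j,j)}\big)\simeq(S^2V)^{\otimes d}\otimes V^{\otimes(N-2d)} .
\]
\end{introthm}

Theorem~\ref{thm:C} and the case $d=1$ of Theorem~\ref{thm:D} are \cite[Theorems~C and~D]{KM2}. In particular, for $(a,b)\vdash N+1$ with $a>b\ge1$, the choice $j=b$, $i=b-1$ gives $\dim(\GH_{(a-1,b)}\cap\GH_{(a,b-1)})=N!/2$.

Several ingredients come from earlier work. The idea of splitting off the factor $H^*(\Gr(k,j))$ from the $k$th component, and the character sum in the proof of Theorem~\ref{thm:D}, are taken from~\cite{KM2}. The spaces $P(a,k,r)$ of Section~\ref{sec:bounds} play the part that generalized parabolic Demazure modules play there. We do not need, and do not reprove, the presentations that serve as intermediate steps in~\cite{KM2}. Proposition~\ref{prop:upper} is a $y$-graded form of the orbit argument by which Garsia and Haiman showed that $\dim\GH_\lambda\le N!$~\cite{GH,GH96}. The induction in Proposition~\ref{prop:count} is modelled on the recursions for one set of variables in~\cite{GP,nBG}, and applying symmetric operators to the columns of a determinant is a standard device, see~\cite{BBGHT}. The main new point is the inclusion $\theta M_j\subset M_{j-1}$, which lets us compare different diagrams without knowing any defining relations.

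\subsection{Organization of the paper}

Theorem~\ref{thm:A} is proved in Section~\ref{sec:lowering}. Section~\ref{sec:bounds} gives two dimension estimates, and Section~\ref{sec:two-rows} deduces Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D}. The two standard facts on Schur polynomials that we use are stated in Appendix~\ref{app:symm}.

\section{The lowering operator}\label{sec:lowering}

\subsection{Definition}

\begin{notation}
Put $[n]=\{1,\dots,n\}$ and $u_c=x^c/c!$, with $u_c=0$ for $c<0$, so that $\partial_xu_c=u_{c-1}$. For a set $T\subset[N]$ of size $r$ and functions $f_1,\dots,f_r$ of $(x,y)$ let
\[
[f_1,\dots,f_r]_T:=\det\big(f_s(x_t,y_t)\big)_{t\in T,\ 1\le s\le r};
\]
the empty determinant is $1$. For $|T|=a+b$ put
\[
\Delta_{a,b}(T):=[u_0,\dots,u_{a-1},\,yu_0,\dots,yu_{b-1}]_T .
\]
We omit $T$ when $T=[N]$. Thus $\Delta_{N-j,j}$ is a nonzero multiple of $\Delta_{(N-j,j)}$. We write $\partial_{y_T}=\prod_{t\in T}\partial_{y_t}$. For a symmetric polynomial $f$, we denote by $f(\partial^x_T)$ and $f(\partial^y_T)$ its values at $(\partial_{x_t})_{t\in T}$ and $(\partial_{y_t})_{t\in T}$.
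\end{notation}

Let $\cR^k=\bigoplus_{|S|=k}y_S\,\CC[\bx]$. Since $\Delta_{N-j,j}\in\cR^j$, we have $M_j^k\subset\cR^k$, and
\begin{equation}\label{eq:generators}
M_j^k=\sum_{|T|=j-k}\CC[\partial_{x_1},\dots,\partial_{x_N}]\;\partial_{y_T}\Delta_{N-j,j}.
\end{equation}
Formula~\eqref{eq:action} defines an action of $\Lam_k$ on $\cR^k$, which commutes with $\sS_N$ and with every $\partial_{x_t}$.

\begin{definition}
The lowering operator on $\bigoplus_k\cR^k$ is given by $\theta(y_S\,g)=y_S\big(\prod_{t\in S}\partial_{x_t}\big)g$. On $\cR^k$ it is the action of $e_k$; on $\cR^0$ it is the identity.
\end{definition}

In other words, $\theta$ is the $N$th tensor power of the map $u_c\mapsto u_c$, $yu_c\mapsto yu_{c-1}$, so it acts on a determinant row by row. Hence, for $a=N-j$ and $0\le d\le j$, the polynomial $\theta^d\partial_{y_T}\Delta_{a,j}$ is the determinant whose $t$th row is the value at $(x_t,y_t)$ of
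\begin{equation}\label{eq:rows}
\begin{array}{rc|c|cll}
(&0,\dots,0&u_0,\dots,u_{d-1}&u_d,\dots,u_{j-1}&)&\quad\text{if }t\in T,\\[2pt]
(&u_0,\dots,u_{a-1}&0,\dots,0&yu_0,\dots,yu_{j-1-d}&)&\quad\text{if }t\notin T.
\end{array}
\end{equation}

\subsection{The action on Garsia--Haiman modules}

\begin{proposition}\label{prop:module}
For $0\le k\le j\le N/2$, the subspace $M_j^k\subset\cR^k$ is stable under $\Lam_k$ and is annihilated by $h_m$ for $m>j-k$.
\end{proposition}

\begin{proof}
We may assume $k\ge1$. Write $\Delta=\Delta_{N-j,j}$. The power sum $p_m$, $m\ge1$, acts as $D_m=\sum_ty_t\partial_{y_t}\partial_{x_t}^m$. The polynomial $D_m\Delta$ is the sum of the determinants obtained from $\Delta$ by applying $y\partial_y\partial_x^m$ to one column. Each has a zero column or two equal columns, so $D_m\Delta=0$. The commutators $[\partial_{x_t},D_m]=0$ and $[\partial_{y_t},D_m]=\partial_{y_t}\partial_{x_t}^m$ have constant coefficients. Therefore $D_mM_j\subset M_j$, which proves the first claim.

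For $g\in M_j^k$ we have $h_m\cdot g=\sum_{|S|=k}y_S\,h_m(\partial^x_S)\partial_{y_S}g$. So it is enough to show that the constant coefficient operator $h_m(\partial^x_S)\partial_{y_S}$ kills $\Delta$. Expand $\Delta$ along the rows $S$. The operator $\partial_{y_S}$ sends each minor in these rows either to zero or to some $[u_{c_1},\dots,u_{c_k}]_S$ with $c_1<\dots<c_k\le j-1$. For $m>j-k$ the latter is killed by $h_m(\partial^x_S)$, by Lemma~\ref{lem:Pieri}.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $1\le j\le N/2$ and $a=N-j$. Then $\theta\Delta_{a,j}=0$, and for $T\subset[N]$ of size $r$, $1\le r\le j$,
\begin{equation}\label{eq:key}
\theta\,\partial_{y_T}\Delta_{a,j}=(-1)^{r-1}\,h_{a-r+1}(\partial^x_T)\,e_{r-1}(\partial^y_T)\,\Delta_{a+1,j-1}.
\end{equation}
Consequently $\theta M_j\subset M_{j-1}$.
\end{proposition}

\begin{proof}
Use~\eqref{eq:rows} with $d=1$, and call column number $a+1$ the middle column. For $T=\varnothing$ this column vanishes, so $\theta\Delta_{a,j}=0$. For $r\ge1$ we compare~\eqref{eq:rows} with the matrix of $\Delta_{a+1,j-1}$, whose rows are
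\[
(\,u_0,\dots,u_{a-1}\mid u_a\mid yu_0,\dots,yu_{j-2}\,).
\]
Expand both determinants along the rows $T$. The terms are indexed by the sets $C$ of $r$ columns. Call $C$ \emph{good} if it consists of the middle column and $r-1$ columns to its right.

On the left side of~\eqref{eq:key} only good sets contribute, because of the zeros in~\eqref{eq:rows}. On the right side the operators act only on the minors in the rows $T$. The operator $e_{r-1}(\partial^y_T)$ kills such a minor if fewer than $r-1$ of its columns contain $y$. Otherwise it erases $y$ from the columns, and also multiplies by $\sum_{t\in T}y_t$ if all $r$ columns contained $y$. By Lemma~\ref{lem:Pieri}, $h_{a-r+1}(\partial^x_T)$ kills the result unless $u_a$ is among its columns. So again only good sets contribute.

For a good $C$, the Laplace signs and the complementary minors are the same in the two expansions. The minors in the rows $T$ are $[u_0,u_{c_1+1},\dots,u_{c_{r-1}+1}]_T$ on the left and $[u_a,yu_{c_1},\dots,yu_{c_{r-1}}]_T$ on the right, for some $0\le c_1<\dots<c_{r-1}\le j-2$. The operator $(-1)^{r-1}e_{r-1}(\partial^y_T)$ takes the second one to $[u_{c_1},\dots,u_{c_{r-1}},u_a]_T$, and by Lemma~\ref{lem:Pieri} the operator $h_{a-r+1}(\partial^x_T)$ takes this to the first one. This proves~\eqref{eq:key}.

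The inclusion follows from~\eqref{eq:generators}, since $\theta$ commutes with the $\partial_{x_t}$.
\end{proof}

\begin{example}
For $a=j=2$ and $T=\{1,2\}$, identity~\eqref{eq:key} reads
\[
(x_2-x_1)(x_4-x_3)=-(\partial_{x_1}+\partial_{x_2})(\partial_{y_1}+\partial_{y_2})\,[1,x,x^2/2,y]_{[4]}.
\]
\end{example}

\section{Two dimension estimates}\label{sec:bounds}

\subsection{An upper bound}

For $0\le k\le j\le N/2$ put
\[
X_{j,k}:=\Ind_{(\sS_2)^j}^{\sS_N}\big(\sgn^{\otimes k}\otimes\triv^{\otimes(j-k)}\big),
\]
where the $c$th factor $\sS_2$ permutes $2c-1$ and $2c$. This module has dimension $N!/2^j$ and Frobenius characteristic $e_2^k\,h_2^{j-k}\,p_1^{N-2j}$.

\begin{proposition}\label{prop:upper}
The $\sS_N$-module $M_j^k$ embeds in the direct sum of $\binom jk$ copies of $X_{j,k}$.
\end{proposition}

\begin{proof}
Let $a=N-j$ and $z=\exp x$, and consider the power series
\[
\Phi=[1,z,\dots,z^{a-1},\,y,yz,\dots,yz^{j-1}]_{[N]} .
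\]
Column operations replace each $z^c$ by $(z-1)^c=x^c+\cdots$. Hence the homogeneous component of $\Phi$ of lowest degree is a nonzero multiple of $\Delta_{a,j}$.

Let $(\alpha_1,\dots,\alpha_N)$ list the numbers $0,\dots,a-1$ in increasing order, with each of $0,\dots,j-1$ taken twice. Put
\[
E=\exp\Big(\sum_t\alpha_tx_t\Big),\qquad \phi_C=E\prod_{c\in C}(y_{2c}-y_{2c-1})\quad(C\subset[j]).
\]
Let $W$ be the span of the $\sS_N$-translates of the $\phi_C$ with $|C|=k$. The factors of $(\sS_2)^j$ act on $\phi_C$ by the sign for $c\in C$ and trivially otherwise. So $W$ is a quotient of $\binom jk$ copies of $X_{j,k}$.

Up to sign, $\Phi$ is the antisymmetrization of $E\,y_2y_4\cdots y_{2j}$. Summing over $(\sS_2)^j$ first, we see that $\Phi$ is a signed sum of translates of $\phi_{[j]}$. Therefore $D\Phi\in W$ for every monomial $D$ in the $\partial_{x_t},\partial_{y_t}$ that has degree $j-k$ in the $\partial_{y_t}$. If $D\Delta_{a,j}\ne0$, it is proportional to the lowest component of $D\Phi$. Thus $M_j^k$ lies in the span of the lowest components of the elements of $W$. This span is the associated graded module of $W$ for the filtration by order of vanishing at the origin. The claim follows by complete reducibility.
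\end{proof}

\subsection{A lower bound}

\begin{definition}
Let $k,r\ge0$, $a\ge k+r$ and $n=a+k+r$. We denote by $P(a,k,r)$ the span of the polynomials
\[
g_T=\Delta_{r,0}(T)\,\Delta_{a,k}([n]\setminus T),\qquad T\subset[n],\quad |T|=r,
\]
and of all their derivatives with respect to $x_1,\dots,x_n$.
\end{definition}

Take $d=|T|=j-k$ in~\eqref{eq:rows} and expand along the $d$ middle columns. Only one term survives, and it gives $\theta^{j-k}\partial_{y_T}\Delta_{N-j,j}=\pm g_T$. By~\eqref{eq:generators},
\begin{equation}\label{eq:P}
\theta^{j-k}M_j^k=P(N-j,k,j-k).
\end{equation}

\begin{proposition}\label{prop:count}
We have $\dim P(a,k,r)\ge n!/2^{k+r}$.
\end{proposition}

\begin{proof}
We use induction on $n$; for $n=0$ the space is $\CC$. Let $n\ge1$. Expand the elements of $P=P(a,k,r)$ in the following functions of $(x_n,y_n)$, ordered as shown:
\begin{equation}\label{eq:order}
u_0<u_1<u_2<\dots<yu_0<yu_1<yu_2<\cdots .
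\end{equation}
For $v$ in this list, let $Q_v$ be the space of coefficients of $v$ in those elements of $P$ that involve nothing larger than $v$. These are the subquotients of a filtration of $P$, so $\dim P=\sum_v\dim Q_v$. Each $Q_v$ is stable under $\partial_{x_1},\dots,\partial_{x_{n-1}}$.

Expand the factor of $g_T$ that contains row $n$ along this row. In each line of the table below, the polynomial has $v$ as its largest term, and the coefficient of $v$ is, up to sign, the generator $g_{T\setminus\{n\}}$ of the space in the last column.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
T&\text{range of }c&\text{polynomial}&v&\text{space}\\ \hline
n\in T&0\le c<r&\partial_{x_n}^{\,r-1-c}g_T&u_c&P(a,k,r-1)\\
n\notin T&r\le c<a-k&\partial_{x_n}^{\,a-1-c}g_T&u_c&P(a-1,k,r)\\
n\notin T&0\le c<k&\partial_{x_n}^{\,k-1-c}g_T&yu_c&P(a,k-1,r)
\end{array}
\]
In the second line $a-1-c\ge k$, so the derivative kills the terms $yu_0,\dots,yu_{k-1}$. This line occurs only when $a-1\ge k+r$, so its space is defined.

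Letting $T$ vary, we find that $Q_v$ contains the space in the last column. The functions $v$ in the table are pairwise distinct. Hence
\[
\dim P\ \ge\ (r+k)\,\frac{(n-1)!}{2^{k+r-1}}+(a-k-r)\,\frac{(n-1)!}{2^{k+r}}\ =\ \frac{n!}{2^{k+r}}.\qedhere
\]
\end{proof}

\section{The lattice of two-row modules}\label{sec:two-rows}

\subsection{Set-up}

Fix $0\le k\le N/2$. In this subsection and the next, the indices $j$ and $l$ run over the integers from $k$ to $\lfloor N/2\rfloor$. Put
\[
P_j:=\theta^{j-k}M_j^k,\qquad P_{\lfloor N/2\rfloor+1}:=0 .
\]
Proposition~\ref{prop:lower} gives $P_{j+1}\subset P_j$, and~\eqref{eq:P} with Proposition~\ref{prop:count} gives $\dim P_j\ge N!/2^j$. Choose a graded $\sS_N$-stable complement $Y_l\subset M_l^k$ to the kernel of the surjection $\theta^{l-k}\colon M_l^k\to P_l/P_{l+1}$. Then $\theta^{l-k}$ is injective on $Y_l$, and
\begin{equation}\label{eq:split}
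P_j=\bigoplus_{l\ge j}\theta^{l-k}Y_l\simeq\bigoplus_{l\ge j}Y_l .
\end{equation}
By Proposition~\ref{prop:module} there is a well-defined $\Lam_k$-linear and $\sS_N$-equivariant map
\[
\varphi\colon\bigoplus_lH_{k,l}\otimes Y_l\longrightarrow\cR^k,\qquad f\otimes g\mapsto f\cdot g,
\]
where $\sS_N$ acts trivially on $H_{k,l}$.

\subsection{The decomposition}

\begin{theorem}\label{thm:decomp}
The map $\varphi$ is injective, $P_j\simeq X_{j,k}$ as an $\sS_N$-module, and
\begin{equation}\label{eq:decomp}
M_j^k=\varphi\Big(\bigoplus_{l\ge j}e_k^{\,l-j}H_{k,l}\otimes Y_l\Big).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Gr}(3), the socle of the source of $\varphi$ is $\bigoplus_le_k^{\,l-k}\otimes Y_l$. By~\eqref{eq:split}, $\varphi$ maps it isomorphically onto $P_k$. Every nonzero submodule of a finite-dimensional module meets the socle, so $\ker\varphi=0$.

Let $Z$ be the right side of~\eqref{eq:decomp}. Its $l$th summand lies in $\theta^{l-j}M_l^k$, so $Z\subset M_j^k$ by Proposition~\ref{prop:lower}. Each ideal $e_k^{\,l-j}H_{k,l}$ has dimension $\binom jk$, by Lemma~\ref{lem:Gr}(2). From~\eqref{eq:split} and Proposition~\ref{prop:upper} we get embeddings of $\sS_N$-modules
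\[
P_j^{\oplus\binom jk}\ \simeq\ Z\ \subset\ M_j^k\ \hookrightarrow\ X_{j,k}^{\oplus\binom jk}.
\]
Since $\dim P_j\ge N!/2^j=\dim X_{j,k}$, both are bijective. Hence $Z=M_j^k$, and comparing characters gives $P_j\simeq X_{j,k}$.
\end{proof}

Summing over $k$ recovers the known equality $\dim M_j=N!$. A different elementary proof of this equality is given in~\cite{AG}.

\subsection{Proofs of the main theorems}\label{ssec:proofs}

We first explain how to pass from modules to ideals. The pairing $\langle f,g\rangle=(f(\partial)g)(0)$ is $\sS_N$-invariant and nondegenerate in each bidegree, and $J_\lambda=\GH_\lambda^\perp$. Taking orthogonal complements interchanges sums and intersections of bigraded subspaces. In particular,
\begin{equation}\label{eq:dual}
\CC[\bx,\by]/(J_\lambda+J_\mu)\simeq(\GH_\lambda\cap\GH_\mu)^*\simeq\GH_\lambda\cap\GH_\mu
\end{equation}
as $\sS_N$-modules. The functor $V^{\otimes N}\otimes_{\sS_N}(-)$ is exact, so it preserves sums, intersections and quotients.

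\begin{proof}[Proof of Theorem~\ref{thm:C}]
For each $k$, consider the polynomials
\begin{equation}\label{eq:basis}
s_\mu\cdot g,
\end{equation}
where $k\le l\le N/2$, the element $g$ runs over a homogeneous basis of $Y_l$, and $s_\mu$ runs over the Schur basis of $H_{k,l}$. They are bihomogeneous, and they are linearly independent because $\varphi$ is injective. By~\eqref{eq:decomp} and Lemma~\ref{lem:Gr}(2), each $M_j^k$ is spanned by some of them. Take the union over $k$ and complete it to a bihomogeneous basis of $\CC[\bx,\by]$.

For subspaces spanned by subsets of one basis, sums and intersections correspond to unions and intersections of the subsets. So the lattice generated by the $M_j$ is distributive. The lattice generated by the $J_{(N-j,j)}$ is anti-isomorphic to it, and maps homomorphically onto the lattice generated by the $\cJ_{(N-j,j)}$. Both are therefore distributive.
\end{proof}

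\begin{proof}[Proof of Theorem~\ref{thm:D}]
For $k>i$, both $M_i^k\cap M_j^k$ and $\theta^dM_j^k$ lie in $M_i^k=0$. For $k\le i$, Theorem~\ref{thm:decomp} and~\eqref{eq:split} give
\[
M_i^k\cap M_j^k=\varphi\Big(\bigoplus_{l\ge j}e_k^{\,l-i}H_{k,l}\otimes Y_l\Big)=\theta^dM_j^k\simeq X_{j,k}^{\oplus\binom ik}.
\]
Thus $M_i\cap M_j=\theta^dM_j$, and its Frobenius characteristic is
\[
\sum_{k=0}^i\binom ik e_2^k\,h_2^{j-k}\,p_1^{N-2j}=h_2^{d}\,(h_2+e_2)^i\,p_1^{N-2j}=h_2^d\,p_1^{N-2d}.
\]
This is the characteristic of $\Ind_{(\sS_2)^d}^{\sS_N}\triv$, which has dimension $N!/2^d$. By~\eqref{eq:dual}, the quotient of $S^N(V[x,y])$ in the theorem is isomorphic as a $\gl_V$-module to
\[
V^{\otimes N}\otimes_{\sS_N}\Ind_{(\sS_2)^d}^{\sS_N}\triv\simeq(S^2V)^{\otimes d}\otimes V^{\otimes(N-2d)}.\qedhere
\]
\end{proof}

\begin{remark}
The problem of writing down a common basis is left open in~\cite{KM2}. (The abstract~\cite{As} mentions that the kicking basis is compatible with intersections, but gives no details.) The polynomials~\eqref{eq:basis} can be made explicit as follows. Define sets of pairs $(m,D)$ of monomials by $\cB(0,0,0)=\{(1,1)\}$ and
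\begin{align*}
\cB(a,k,r)={}&\bigcup_{0\le c<r}\big(x_n^c,\ \partial_{y_n}\partial_{x_n}^{r-1-c}\big)\,\cB(a,k,r-1)\ \cup\bigcup_{r\le c<a-k}\big(x_n^c,\ \partial_{x_n}^{a-1-c}\big)\,\cB(a-1,k,r)\\
&\cup\bigcup_{0\le c<k}\big(y_nx_n^c,\ \partial_{x_n}^{k-1-c}\big)\,\cB(a,k-1,r),
\end{align*}
where $n=a+k+r$ and pairs are multiplied componentwise. For fixed $k$ put $\cB_l=\cB(N-l,k,l-k)$, with $\cB_l=\varnothing$ for $l>N/2$. Order monomials lexicographically using~\eqref{eq:order}, comparing the factors with index $N$ first.

The table in Proposition~\ref{prop:count} shows, by induction, that $\theta^{l-k}D\Delta_{N-l,l}$ has leading monomial $m$ for $(m,D)\in\cB_l$. There are $N!/2^l=\dim P_l$ distinct such $m$, so they are all the leading monomials of $P_l$. Hence, in place of a basis of $Y_l$, we may use the polynomials $D\Delta_{N-l,l}$ for those $(m,D)\in\cB_l$ whose monomial $m$ does not occur in $\cB_{l+1}$. Their span need not be $\sS_N$-stable, but neither the injectivity of $\varphi$ nor the dimension count for~\eqref{eq:decomp} uses stability. This gives an explicit basis of $\sum_jM_j$ containing a basis of each $M_j$.
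\end{remark}

\appendix

\section{Schur polynomials}\label{app:symm}

We write $e_m$, $h_m$, $p_m$ and $s_\mu$ for the elementary, complete, power sum and Schur polynomials, as in~\cite[Chapter~I]{Mac}. The $s_\mu$ with at most $k$ rows form a basis of $\Lam_k$, and $s_\mu$ is the quotient of the alternant with exponents $\mu_1+k-1,\dots,\mu_k$ by the Vandermonde determinant. In particular $e_k^ds_\mu=s_{\mu+(d^k)}$. Pieri's rule~\cite[I.(5.16)]{Mac} says that $h_ms_\mu=\sum s_\kappa$, summed over the $\kappa$ for which $\kappa/\mu$ is a horizontal strip of size $m$.

\begin{lemma}\label{lem:Pieri}
Let $|T|=r\ge1$ and $0\le c_1<\dots<c_r$. Then
\[
h_m(\partial^x_T)\,[u_{c_1},\dots,u_{c_r}]_T=
\begin{cases}
0&\text{if }m>c_r-r+1,\\
{[u_0,u_{c_1+1},\dots,u_{c_{r-1}+1}]_T}&\text{if }m=c_r-r+1.
\end{cases}
\]
\end{lemma}

\begin{proof}
Denote the determinant by $A_\kappa$, where $\kappa=(c_r-r+1,\dots,c_2-1,c_1)$. Under the pairing $(f(\partial)g)(0)$ on alternating polynomials, the $A_\kappa$ are dual to the monomial alternants, up to a common factor. The operator $h_m(\partial^x_T)$ is adjoint to multiplication by $h_m$. So Pieri's rule gives $h_m(\partial^x_T)A_\kappa=\sum A_\mu$, summed over the $\mu$ for which $\kappa/\mu$ is a horizontal strip of size $m$. Such a strip has at most $\kappa_1$ cells, with equality exactly for $\mu=(\kappa_2,\dots,\kappa_r,0)$.
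\end{proof}

The socle of $H_{k,l}$ is the space of elements killed by all homogeneous elements of positive degree.

\begin{lemma}\label{lem:Gr}
Let $0\le k\le j\le l$.
\begin{enumerate}
\item The ring $H_{k,l}$ has a basis consisting of the $\binom lk$ Schur polynomials $s_\mu$ with $\mu_1\le l-k$. The other Schur polynomials vanish in $H_{k,l}$.
\item The ideal $e_k^{\,l-j}H_{k,l}$ is spanned by $\binom jk$ elements of this basis.
\item The socle of $H_{k,l}$ is spanned by $e_k^{\,l-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ the ring is $\CC$ and there is nothing to prove. Let $k\ge1$. By Pieri's rule, the ideal $(h_m:m>l-k)$ lies in the span of the $s_\mu$ with $\mu_1>l-k$. Expanding the Jacobi--Trudi determinant along its first row gives the opposite inclusion, and (1) follows. The ideal in (2) is then spanned by the $s_{\mu+((l-j)^k)}$ with $\mu_1\le j-k$.

Part (3) is Poincar\'e duality for the Grassmannian~\cite[\S9.4]{F}. If $s_\mu,s_\nu$ are basis elements with $|\mu|+|\nu|=k(l-k)$, then $s_\mu s_\nu$ equals the top class $e_k^{\,l-k}$ for $\nu=(l-k-\mu_k,\dots,l-k-\mu_1)$, and is zero otherwise. So no nonzero homogeneous element of degree less than $k(l-k)$ lies in the socle.
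\end{proof}

\begin{thebibliography}{BBGHT}

\bibitem[Arm]{Arm} S.~Armon, \textit{A proof of the $\frac{n!}{2}$ conjecture for hook shapes}, arXiv:2203.15146.

\bibitem[As]{As} S.~Assaf, \textit{Kicking the $n!$ Theorem}, AMS meeting abstract 1041-05-17 (2008).

\bibitem[AG]{AG} S.~Assaf, A.~Garsia, \textit{A kicking basis for the two-column Garsia--Haiman modules}, FPSAC 2009, DMTCS Proc.\ AK (2009), 103--114; arXiv:0905.2333.

\bibitem[BBGHT]{BBGHT} F.~Bergeron, N.~Bergeron, A.~Garsia, M.~Haiman, G.~Tesler, \textit{Lattice diagram polynomials and extended Pieri rules}, Adv.\ Math.\ \textbf{142} (1999), 244--334.

\bibitem[BG92]{nBG} N.~Bergeron, A.~Garsia, \textit{On certain spaces of harmonic polynomials}, Contemp.\ Math.\ \textbf{138} (1992), 51--86.

\bibitem[BG99]{BG} F.~Bergeron, A.~Garsia, \textit{Science fiction and Macdonald's polynomials}, CRM Proc.\ Lecture Notes \textbf{22} (1999), 1--52.

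\bibitem[BH]{BH} F.~Bergeron, S.~Hamel, \textit{Intersection of modules related to Macdonald's polynomials}, Discrete Math.\ \textbf{217} (2000), 51--64.

\bibitem[F]{F} W.~Fulton, \textit{Young tableaux}, Cambridge University Press, 1997.

\bibitem[GH93]{GH} A.~Garsia, M.~Haiman, \textit{A graded representation model for Macdonald's polynomials}, Proc.\ Nat.\ Acad.\ Sci.\ USA \textbf{90} (1993), 3607--3610.

\bibitem[GH96]{GH96} A.~Garsia, M.~Haiman, \textit{Some natural bigraded $S_n$-modules and $q,t$-Kostka coefficients}, Electron.\ J.\ Combin.\ \textbf{3}(2) (1996), R24.

\bibitem[GP]{GP} A.~Garsia, C.~Procesi, \textit{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv.\ Math.\ \textbf{94} (1992), 82--138.

\bibitem[GKSX]{GKSX} P.~L.~Guo, M.~Kang, C.~Su, R.~Xiong, \textit{Macdonald intersections and the $N!/k$ conjecture}, arXiv:2611.09638.

\bibitem[H]{H} M.~Haiman, \textit{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J.\ Amer.\ Math.\ Soc.\ \textbf{14} (2001), 941--1006.

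\bibitem[KM1]{KM1} A.~Khoroshkin, Ie.~Makedonskyi, \textit{On fusion product and $N!/k$-conjecture}, arXiv:2610.07461.

\bibitem[KM2]{KM2} A.~Khoroshkin, Ie.~Makedonskyi, \textit{Generalized parabolic Demazure modules and the $N!/2$-conjecture for two-row diagrams}, arXiv:2611.02749.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \textit{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\end{thebibliography}

\end{document}
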